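\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introrigidity}{Theorem \ref{rigidity}}
\newtheorem*{introconjugation}{Theorem \ref{conjugation}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Mob}{\text{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}

\begin{document}

\title[Circle diffeomorphisms and Baire category]
{Conjugation of groups of circle diffeomorphisms\\ and the Baire category theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

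\subjclass[2020]{Primary 30F60, Secondary 37E10, 30C62}
\keywords{symmetric homeomorphism, H\"older continuous derivative, modulus of a
quadrilateral, integrable Teichm\"uller space, Weil--Petersson metric}

\begin{abstract}
We give short proofs of Matsuzaki's rigidity theorem for symmetric conjugation
and of his criterion for a group of circle diffeomorphisms with
$\alpha$-H\"older continuous derivative to be conjugate to a M\"obius group in
the same class. The conjugating map is obtained as the limit of the normalized
elements of the group, whose convergence follows from the Baire category
theorem. Its regularity follows from linearization at a fixed point. No
curvature or convexity is used, and the criterion in terms of complex
dilatations extends from $\alpha>1/2$ to every $\alpha\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In this paper, we give elementary proofs of two theorems of Matsuzaki \cite{M1}
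on groups acting on the unit circle $\Sc$. For $\alpha\in(0,1)$, let
$\Diff_+^{1+\alpha}(\Sc)$ be the group of orientation-preserving
diffeomorphisms of $\Sc$ with $\alpha$-H\"older continuous derivative, and let
$\Mob$ be the group of M\"obius transformations of the unit disk $\D$, acting
also on $\Sc$. The problem is to decide when a subgroup $G$ of
$\Diff_+^{1+\alpha}(\Sc)$ is conjugate into $\Mob$ by an element of
$\Diff_+^{1+\alpha}(\Sc)$.

The answer is expressed in the language of Teichm\"uller theory. The group $\QS$
of quasisymmetric homeomorphisms of $\Sc$ consists of the boundary values of
quasiconformal self-homeomorphisms of $\D$. We measure a complex dilatation
$\mu$ by $\Vert\mu\Vert_\infty$ and by
$$
\Vert\mu\Vert_p=\Big(\int_{\D}|\mu|^p\,dA\Big)^{1/p},\qquad
dA=\rho(z)^2\,dxdy,\qquad \rho(z)=\frac{2}{1-|z|^2}.
$$
We write $f\in\Sym$, and call $f$ {\it symmetric}, if it has a quasiconformal
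extension with $\mu(z)\to0$ as $|z|\to1$ (see \cite{GS}). We write
$f\in\Sym^2$ if it has one with $\Vert\mu\Vert_2<\infty$. The integrable
Teichm\"uller space $T^2=\Mob\backslash\Sym^2$ carries the Weil--Petersson
distance $d_{WP}$ (Cui \cite{Cui}, Takhtajan and Teo \cite{TT}). If
$\alpha>1/2$, then $G$ acts on $T^2$ isometrically by $[f]\mapsto[fg]$, and
$[f]$ is a fixed point exactly when $fGf^{-1}\subset\Mob$.

The first theorem concerns the regularity of a conjugating map.

\begin{introrigidity}[rigidity]
Suppose that a subgroup $\Gamma$ of $\Mob$ has a hyperbolic element. Then every
$f\in\Sym$ with $f\Gamma f^{-1}\subset\Diff_+^{1+\alpha}(\Sc)$ belongs to
$\Diff_+^{1+\alpha}(\Sc)$.
\end{introrigidity}

The second, which is the main theorem, concerns its existence.

\begin{introconjugation}[conjugation]
Let $\alpha\in(0,1)$ and $p>1/\alpha$. For a non-abelian subgroup $G$ of
$\Diff_+^{1+\alpha}(\Sc)$, conditions $(1)$ and $(3)$ below are equivalent. If
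$\alpha>1/2$, they are also equivalent to $(2)$.
\begin{enumerate}
\item $fGf^{-1}\subset\Mob$ for some $f\in\Diff_+^{1+\alpha}(\Sc)$.
\item $G$ has a bounded orbit in $(T^2,d_{WP})$.
\item There are $\kappa_p<\infty$ and $\kappa_\infty<1$ such that every
$g\in G$ has a quasiconformal extension whose complex dilatation $\mu$
satisfies $\Vert\mu\Vert_p\le\kappa_p$ and
$\Vert\mu\Vert_\infty\le\kappa_\infty$.
\end{enumerate}
The class $[f]=\Mob\cdot f$ of the map in $(1)$ is uniquely determined by $G$.
\end{introconjugation}

Theorem \ref{rigidity} is \cite[Theorem 4.1]{M1}, and the case $\alpha>1/2$,
$p=2$ of Theorem \ref{conjugation} is \cite[Theorem 5.3]{M1}. For
$\alpha\le1/2$, the conjugation was obtained in \cite[Theorem 5.5]{M1} under a
smallness assumption, which we do not need. In \cite{M1}, the two bounds in (3)
are written as two infima over the extensions of $g$, and the proof applies them
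to one and the same extension. We have stated (3) in this form. The appendix
shows that the theorem would be false if the two infima were taken
independently.

In \cite{M1}, the fixed point is the circumcenter of an orbit in $T^2$. This
requires the completeness \cite{Cui} and the negative curvature \cite{TT} of the
Weil--Petersson metric, together with a global estimate of $d_{WP}$ by
$\Vert\mu\Vert_2$ that takes up much of that paper. The rigidity theorem is
proved there through the description of $\Diff_+^{1+\alpha}(\Sc)$ by Schwarzian
derivatives \cite{M2}, estimates for the Bers embedding under a change of base
point, and a bootstrap on the exponent.

We use none of these results. Normalize the elements of $G$ by M\"obius
transformations so that they fix three points. Each of (2) and (3) implies that
all uniform limits of the normalized elements are asymptotically M\"obius at
small scales. A short Baire category argument then shows that there is only one
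limit at infinity, and this is the conjugating map (Theorem \ref{fixed}). It is
smooth because it is the linearizing coordinate at a hyperbolic fixed point.
About $d_{WP}$ we need only that it comes from an invariant Riemannian metric,
and this is used for condition (2) alone.

Several of the ideas have earlier sources. The division of the problem into
finding a symmetric conjugation and proving it smooth is Matsuzaki's. Navas
\cite{Nav} had obtained smooth conjugations from an $L^1$ bound on the Liouville
cocycle. Markovic \cite{Mar} proved that every uniformly quasisymmetric group is
quasisymmetrically conjugate into $\Mob$; we do not use his theorem. Taking
limits of normalized group elements is a familiar device for quasiconformal
groups (Tukia \cite{Tu}), and our use of Baire category is in the spirit of the
Namioka--Asplund proof of the Ryll-Nardzewski theorem \cite{NA}. The
linearization is that of Koenigs and Sternberg \cite{St}. The principle that a
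conjugacy which is regular at one point is smooth is well known in
one-dimensional dynamics, after Sullivan (see Jiang \cite{J}).

\section{Quadruples and symmetric homeomorphisms}

In this section, we express the symmetry of a homeomorphism through moduli of
quadrilaterals. The classical facts on quasiconformal maps that we use can be
found in \cite{Ah} and \cite{Le}.

The group $\Homeo_+(\Sc)$ with uniform convergence is a metrizable topological
group. An element is {\it normalized} if it fixes $1$, $i$ and $-1$. Every $f$
factors uniquely as
$$
f=\gamma_f\widehat f,\qquad \gamma_f\in\Mob,\quad \widehat f\ \text{normalized},
$$
and both factors depend continuously on $f$. For each $K$, the normalized maps
having a $K$-quasiconformal extension form a compact set. For a sequence in
$\Homeo_+(\Sc)$, we write $f_n\to\infty$ if it has no convergent subsequence.

Let $Q$ be the space of quadruples $q=(a_1,a_2,a_3,a_4)$ of distinct points of
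$\Sc$ in positive cyclic order. The group $\Homeo_+(\Sc)$ acts continuously on
$Q$. There is a unique conformal map $\varphi_q$ of $\D$ onto a rectangle
$(0,a)\times(0,1/a)$ that sends the points of $q$ to $0$, $a$, $a+i/a$, $i/a$.
We set
$$
\ell(q)=2\log a,\qquad w_q=|\varphi_q'|^2/\rho^2 .
$$
The logarithmic modulus $\ell$ is continuous and M\"obius invariant. If three
points of $q$ are kept fixed, then $\ell$ maps the arc on which the remaining
point moves homeomorphically onto $\R$. Hence $Q$ is equivariantly homeomorphic
to $\Mob\times\R$, with $\ell$ as the second coordinate. Moreover,
\begin{equation}\label{determine}
\widehat{f_1}=\widehat{f_2}\quad\Longleftrightarrow\quad
\ell(f_1q)=\ell(f_2q)\ \text{ for all } q\in Q.
\end{equation}

\begin{definition}
A sequence $q_n\in Q$ {\it degenerates} if $\ell(q_n)$ is bounded and $q_n$
eventually leaves every compact subset of $Q$. Equivalently, $q_n=\gamma_nq_n'$,
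where $q_n'$ stays in a compact set and $\gamma_n\to\infty$ in $\Mob$. A map
$f\in\QS$ is {\it asymptotically M\"obius} if $\ell(fq_n)-\ell(q_n)\to0$ for
every degenerating sequence. The set of these maps is denoted by $\AM$.
\end{definition}

Conditions of this kind are known to characterize $\Sym$ (compare \cite{GJ},
\cite{Sa}). We need only the inclusion $\Sym\subset\AM$, which is proved below.
We start with the length--area inequality of Gr\"otzsch.

\begin{lemma}\label{grotzsch}
If $f$ has a quasiconformal extension $F$ with complex dilatation $\mu$ and
$\Vert\mu\Vert_\infty\le k<1$, then
$$
|\ell(fq)-\ell(q)|\le\frac{2}{1-k}\int_{\D}|\mu|\,w_q\,dA\qquad(q\in Q).
$$
\end{lemma}

\begin{proof}
Put $K=(1+|\mu|)/(1-|\mu|)$. The map $H=\varphi_{fq}F\varphi_q^{-1}$ sends
$(0,a)\times(0,1/a)$ onto a rectangle $(0,b)\times(0,1/b)$, respecting the
vertices. Its Jacobian $J$ satisfies
$|\partial_xH|^2\le(K\circ\varphi_q^{-1})J$. The image of each horizontal
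segment has length at least $b$, and both rectangles have area $1$. By the
Cauchy--Schwarz inequality,
$$
(b/a)^2\le\Big(\iint|\partial_xH|\,dxdy\Big)^2\le\int_{\D}Kw_q\,dA .
$$
Vertical segments give the same bound for $(a/b)^2$. Take logarithms, and use
$\log t\le t-1$, $\int w_q\,dA=1$ and $K-1\le2|\mu|/(1-k)$.
\end{proof}

In particular, each $f\in\QS$ changes $\ell$ by a bounded amount. Since $f$ acts
on $Q$ as a homeomorphism, it takes degenerating sequences to degenerating
sequences. It follows that $\AM$ is a group, and it contains $\Mob$.

\begin{lemma}\label{weight}
Let $u\ge0$ be a bounded measurable function on $\D$ such that
$\{u>\varepsilon\}$ has finite hyperbolic area for every $\varepsilon>0$. If
$q_n$ degenerates, then $\int u\,w_{q_n}dA\to0$.
\end{lemma}

\begin{proof}
By the Schwarz--Christoffel formula,
$|\varphi_q'(z)|^2=c(q)/\prod_j|z-a_j|$. This function has integral $1$ and
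$|z-a_j|\le2$, so $c(q)\le16/\pi$. Thus $w_q(0)\le4/\pi$. Since
$w_{\gamma q}\circ\gamma=w_q$ for $\gamma\in\Mob$, we get $w_q\le4/\pi$
everywhere.

When $q$ stays in a compact set, its points are uniformly separated, and the same
formula gives $w_q(z)\le C(1-|z|)$. Writing $q_n=\gamma_nq_n'$ as in the
definition, we obtain $w_{q_n}(z)\le C(1-|\gamma_n^{-1}z|)\to0$ for each $z$.
Finally,
$$
\int_{\D}u\,w_{q_n}dA\le\varepsilon+\Vert u\Vert_\infty
\int_{\{u>\varepsilon\}}w_{q_n}dA,
$$
and the last integral tends to $0$ by dominated convergence.
\end{proof}

For $p\ge1$, $k<1$ and $\kappa<\infty$, let $V_p(k,\kappa)$ be the set of
normalized maps having a quasiconformal extension with
$\Vert\mu\Vert_\infty\le k$ and $\Vert\mu\Vert_p\le\kappa$.

\begin{proposition}\label{compact}
We have $\Sym\subset\AM$. Moreover, the closure of $V_p(k,\kappa)$ in
$\Homeo_+(\Sc)$ is a compact subset of $\AM$.
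\end{proposition}

\begin{proof}
The first assertion follows from the two lemmas with $u=|\mu|$.

The closure of $V_p(k,\kappa)$ is compact and lies in $\QS$, because the
extensions are uniformly quasiconformal. Let $f=\lim f_n$ with
$f_n\in V_p(k,\kappa)$, and let $\mu_n$ be the corresponding dilatations.
Passing to a subsequence, we may assume that $|\mu_n|$ converges weakly$^*$ to
some $u$ in $L^\infty(\D,dA)$. As $w_q\in L^1(\D,dA)$, Lemma \ref{grotzsch}
gives in the limit
$$
|\ell(fq)-\ell(q)|\le\frac{2}{1-k}\int_{\D}u\,w_q\,dA\qquad(q\in Q).
$$
If $E\subset\{u>\varepsilon\}$ has finite area $A(E)$, then
$\varepsilon A(E)\le\lim\int_E|\mu_n|\,dA\le\kappa A(E)^{1-1/p}$. Hence
$\{u>\varepsilon\}$ has area at most $(\kappa/\varepsilon)^p$, and Lemma
\ref{weight} shows that $f\in\AM$.
\end{proof}

\section{Quasiconformal extension of circle diffeomorphisms}

A diffeomorphism of the circle can be extended by the following simple formula,
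for which we claim no novelty.

\begin{proposition}\label{extension}
Each $f\in\Diff_+^{1+\alpha}(\Sc)$ has a quasiconformal extension
$\widetilde f$ with the following properties:
\begin{enumerate}
\item[(i)] $\widetilde{f^{-1}}=(\widetilde f)^{-1}$;
\item[(ii)] $\widetilde f$ changes hyperbolic area by a factor bounded above and
below;
\item[(iii)] its complex dilatation $\mu$ tends to $0$ at $\Sc$, and
$\Vert\mu\Vert_p<\infty$ if $p\alpha>1$.
\end{enumerate}
In particular, $\Diff_+^{1+\alpha}(\Sc)\subset\Sym$, and
$\Diff_+^{1+\alpha}(\Sc)\subset\Sym^2$ if $\alpha>1/2$.
\end{proposition}

\begin{proof}
Lift $f$ to $\R$, and define on the upper half-plane
$$
F(x+iy)=\frac{f(x+y)+f(x-y)}{2}+i\,\frac{f(x+y)-f(x-y)}{2}.
$$
In the orthogonal coordinates $s=x+y$, $t=x-y$, this is the map
$(s,t)\mapsto(f(s),f(t))$. Thus $F$ is a bi-Lipschitz diffeomorphism of the
half-plane, its inverse is given by the same formula for $f^{-1}$, and
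$$
|\mu_F(x+iy)|=\frac{|f'(x+y)-f'(x-y)|}{f'(x+y)+f'(x-y)}\le Cy^\alpha .
$$
As $F$ commutes with translation by $2\pi$, it descends under $z=e^{i(x+iy)}$ to
a quasiconformal self-homeomorphism of $\D\setminus\{0\}$. This extends over $0$
and defines $\widetilde f$, which satisfies (i).

In these coordinates, $dA=dxdy/\sinh^2y$. The function $v=\operatorname{Im}F$ is
comparable to $y$, and $v-y$ is bounded. Hence $\sinh v$ is comparable to
$\sinh y$, which proves (ii). Property (iii) holds because
$\int_0^\infty y^{p\alpha}\sinh^{-2}y\,dy<\infty$ for $p\alpha>1$.
\end{proof}

\section{Rigidity of symmetric conjugation}

In this section, we prove the rigidity theorem. By Proposition \ref{compact}, the
following statement contains the one in the introduction.

\begin{theorem}[rigidity]\label{rigidity}
Let $f\in\AM$, and suppose that $f\gamma f^{-1}\in\Diff_+^{1+\alpha}(\Sc)$ for
some hyperbolic $\gamma\in\Mob$. Then $f\in\Diff_+^{1+\alpha}(\Sc)$.
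\end{theorem}

\begin{proof}
Identify $\Sc$ with $\R\cup\{\infty\}$. After composing $f$ on both sides with
M\"obius transformations, we may assume that $\gamma(x)=\lambda x$ with
$0<\lambda<1$ and that $f$ fixes $0$, $1$ and $\infty$. Put $g=f\gamma f^{-1}$.

Let $x\in\R\setminus\{0,1\}$. As $t\to0+$, the quadruple formed by
$0,t,tx,\infty$ degenerates, with constant modulus. Its image under $f$ is
M\"obius equivalent to the quadruple formed by $0,1,f(tx)/f(t),\infty$. Since
$f\in\AM$, we obtain
$$
\lim_{t\to0+}\frac{f(tx)}{f(t)}=x,
$$
and this is trivially true for $x=0,1$ as well. Taking $x=\lambda$ gives
$g'(0)=\lambda$. Taking $t=\lambda^n$ and $x=f^{-1}(y)$ gives
\begin{equation}\label{koenigs}
f^{-1}(y)=\lim_{n\to\infty}\frac{g^n(y)}{g^n(1)}\qquad(y\in\R).
\end{equation}

Fix $I=[-R,R]$ with $R\ge1$, and fix $\theta\in(\lambda,1)$. The intervals
$g^n(I)$ decrease to $\{0\}$, so $(g^n)'\le C\theta^n$ on $I$. The function
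$u=\log(g'/\lambda)$ is $\alpha$-H\"older continuous on $I$ and vanishes at $0$.
Hence the supremum norm and the $\alpha$-H\"older constant of $u\circ g^n$ on $I$
are both $O(\theta^{n\alpha})$. Therefore
$$
\log\frac{(g^n)'}{\lambda^n}=\sum_{j=0}^{n-1}u\circ g^j
$$
converges uniformly on $I$ to an $\alpha$-H\"older continuous function $U$. By
\eqref{koenigs},
$$
f^{-1}(y)=\int_0^ye^{U(s)}ds\Big/\int_0^1e^{U(s)}ds\qquad(y\in I).
$$
Thus $f$ is a $C^{1+\alpha}$ diffeomorphism near every point other than the
repelling fixed point of $\gamma$. The same argument for $\gamma^{-1}$ covers
that point.
\end{proof}

\section{Conjugation to a M\"obius group}

In this section, we deduce the main theorem from the following result, which is
proved in Section \ref{baire}. For a group $G$, we set
$\widehat G=\{\widehat g\mid g\in G\}$.

\begin{theorem}[fixed point]\label{fixed}
Let $G$ be a non-abelian subgroup of $\Homeo_+(\Sc)$ such that
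\begin{equation}\tag{$*$}
\text{the closure of $\widehat G$ is a compact subset of $\AM$.}
\end{equation}
Then there is exactly one normalized $f\in\AM$ with $fGf^{-1}\subset\Mob$.
\end{theorem}

We recall two standard facts on non-abelian groups.

\begin{lemma}\label{nonabelian}
$(1)$ A non-abelian subgroup of $\Homeo_+(\Sc)$ is not relatively compact.
$(2)$ A non-abelian subgroup of $\Mob$ has a hyperbolic element.
\end{lemma}

\begin{proof}
(1) Averaging the Lebesgue measure over a compact subgroup gives an invariant
measure without atoms and with full support. When $\Sc$ is parametrized by this
measure, the group acts by rotations, so it is abelian.

(2) Let $A$ and $B$ be non-commuting elements, neither of them hyperbolic. If
$A$ is parabolic, we may take $A(x)=x\pm1$ and $B(x)=(ax+b)/(cx+d)$ with
$ad-bc=1$. Then $c\ne0$, since otherwise $B$ would be a translation. The trace
$a+d\pm nc$ of $A^nB$ is unbounded, so some $A^nB$ is hyperbolic. If $A$ is
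elliptic, we may take $A(z)=e^{2i\theta}z$ and $B(z)=(az+b)/(\bar bz+\bar a)$
with $|a|^2-|b|^2=1$. Then the commutator has trace $2+4|b|^2\sin^2\theta>2$.
\end{proof}

For condition (2) of the main theorem, we use the construction of the
Weil--Petersson metric in \cite{Cui} and \cite{TT}, as follows. The set $\Sym^2$
is a group, and $T^2$ is a connected Hilbert manifold. A chart at $o=[\id]$ is
given by the Ahlfors--Weill section \cite{AW}, which is a bounded linear map from
the model Hilbert space into $L^\infty(\D)\cap L^2(\D,dA)$. The Weil--Petersson
metric is a Riemannian metric on this Hilbert manifold, invariant under the right
action of $\Sym^2$, and $d_{WP}$ is its length distance. As for any Riemannian
metric, this distance is finite and induces the manifold topology
\cite[Chapter VII, \S6]{La}. In particular, there is $r>0$ such that every
normalized $f\in\Sym^2$ satisfies
\begin{equation}\label{ball}
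d_{WP}(o,[f])<r\quad\Longrightarrow\quad f\in V_2(1/2,1).
\end{equation}

\begin{theorem}[conjugation]\label{conjugation}
Let $\alpha\in(0,1)$ and $p>1/\alpha$. For a non-abelian subgroup $G$ of
$\Diff_+^{1+\alpha}(\Sc)$, conditions $(1)$ and $(3)$ below are equivalent. If
$\alpha>1/2$, they are also equivalent to $(2)$.
\begin{enumerate}
\item $fGf^{-1}\subset\Mob$ for some $f\in\Diff_+^{1+\alpha}(\Sc)$.
\item $G$ has a bounded orbit in $(T^2,d_{WP})$.
\item There are $\kappa_p<\infty$ and $\kappa_\infty<1$ such that every
$g\in G$ has a quasiconformal extension whose complex dilatation $\mu$
satisfies $\Vert\mu\Vert_p\le\kappa_p$ and
$\Vert\mu\Vert_\infty\le\kappa_\infty$.
\end{enumerate}
The class $[f]=\Mob\cdot f$ of the map in $(1)$ is uniquely determined by $G$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: By Proposition \ref{extension}, $[f]$ lies in $T^2$. It is
fixed by $G$, so every orbit of the isometric action of $G$ is bounded.

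$(1)\Rightarrow(3)$: Let $F=\widetilde f$ be as in Proposition \ref{extension}.
An element $g=f^{-1}\gamma f$ of $G$ has the extension $F^{-1}\gamma F$. Its
maximal dilatation is at most the square of that of $F$, and its complex
dilatation satisfies
$$
|\mu|\le|\mu_F|+|\mu_{F^{-1}}|\circ(\gamma F).
$$
By (ii), $\gamma F$ changes hyperbolic area by a factor bounded independently of
$\gamma$. Hence $\Vert\mu\Vert_p\le\Vert\mu_F\Vert_p+C\Vert\mu_{F^{-1}}\Vert_p$,
which is finite by (i) and (iii) and does not depend on $g$.

$(3)\Rightarrow(*)$: We have $\widehat G\subset V_p(\kappa_\infty,\kappa_p)$, so
Proposition \ref{compact} applies.

$(2)\Rightarrow(*)$: The orbit of $o$ is bounded, so there is an integer $N$ with
$d_{WP}(o,[g])<Nr$ for all $g\in G$. Divide a path of length less than $Nr$ from
$o$ to $[g]$ into $N$ equal parts. This gives normalized maps
$f_0=\id,f_1,\dots,f_N=\widehat g$ with
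$$
d_{WP}(o,[f_jf_{j-1}^{-1}])=d_{WP}([f_{j-1}],[f_j])<r .
$$
By \eqref{ball}, $\widehat g$ is a product of $N$ elements of $V_2(1/2,1)$. The
closure $W$ of $V_2(1/2,1)$ is a compact subset of the group $\AM$ by Proposition
\ref{compact}. Hence so is the set of all products of $N$ elements of $W$, and
this set contains $\widehat G$.

$(*)\Rightarrow(1)$: Theorem \ref{fixed} gives $f\in\AM$ such that
$\Gamma=fGf^{-1}\subset\Mob$. By Lemma \ref{nonabelian}, $\Gamma$ has a
hyperbolic element. Theorem \ref{rigidity}, applied to $f^{-1}$, shows that
$f\in\Diff_+^{1+\alpha}(\Sc)$.

Finally, (1) implies $(*)$ through (3), and
$\Diff_+^{1+\alpha}(\Sc)\subset\Sym\subset\AM$. Thus the uniqueness follows from
that in Theorem \ref{fixed}.
\end{proof}

\section{Proof of the fixed point theorem}\label{baire}

\noindent
{\it Proof of Theorem \ref{fixed}.}
Let $X$ be the closure of $\widehat G$, and consider the set of its limits at
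infinity,
$$
\Omega=\{\lim\widehat{g_n}\mid g_n\in G,\ g_n\to\infty,\
\widehat{g_n}\ \text{converges}\}\subset X .
$$
Since $X$ is compact, $g_n\to\infty$ is equivalent to $\gamma_{g_n}\to\infty$.
Thus $\Omega$ is the intersection, over all compact $M\subset\Mob$, of the
closures of the sets $\{\widehat g\mid g\in G,\ \gamma_g\notin M\}$. These sets
are non-empty by Lemma \ref{nonabelian}, so $\Omega$ is a non-empty compact
metrizable space. If $g_n\to\infty$ and $g\in G$, then $g_ng\to\infty$. Hence
\begin{equation}\label{invariant}
\widehat{\xi g}\in\Omega\qquad(\xi\in\Omega,\ g\in G).
\end{equation}

Let $g_n\to\infty$ in $G$. For every $q\in Q$, the sequence
$g_nq=\gamma_{g_n}(\widehat{g_n}q)$ degenerates, because $Xq$ is compact. So does
$g_n^{-1}q$, because $g_n^{-1}\to\infty$. If moreover $\widehat{g_n}\to\zeta$,
then for every $\xi\in\AM$ and $q\in Q$,
\begin{equation}\label{absorb}
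\lim_{n\to\infty}\ell(\xi g_nq)=\lim_{n\to\infty}\ell(g_nq)=\ell(\zeta q).
\end{equation}
When $\xi\in\Omega$, the maps $\widehat{\xi g_n}$ lie in the compact set
$\Omega$. By \eqref{absorb} and \eqref{determine}, their only accumulation point
is $\zeta$. Therefore
\begin{equation}\label{attract}
\widehat{\xi g_n}\to\zeta\qquad\text{for every }\xi\in\Omega .
\end{equation}

We claim that $\Omega$ is a single point. Fix $q\in Q$ and $\varepsilon>0$. Take
compact sets $Q_1\subset Q_2\subset\cdots$ whose interiors cover $Q$, and define
$$
\Omega_j=\{\xi\in\Omega\mid\ |\ell(\xi q')-\ell(q')|\le\varepsilon
\ \text{ for all } q'\in Gq\setminus Q_j\}.
$$
These sets are closed. The function $\ell$ is bounded on the orbit $Gq$, since
$Xq$ is compact. Hence any sequence $q_j'\in Gq\setminus Q_j$ degenerates. As
$\Omega\subset\AM$, it follows that the sets $\Omega_j$ cover $\Omega$. By the
Baire category theorem, some $\Omega_j$ contains a neighborhood in $\Omega$ of
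some point $\zeta$. Write $\zeta=\lim\widehat{g_n}$ with $g_n\to\infty$.

Let $\xi\in\Omega$ be arbitrary. For all large $n$, we have
$\widehat{\xi g_n}\in\Omega_j$ by \eqref{attract}, and also
$g_n^{-1}q\in Gq\setminus Q_j$. The inequality defining $\Omega_j$, applied to
the map $\widehat{\xi g_n}$ and the quadruple $g_n^{-1}q$, reads
$$
|\ell(\xi q)-\ell(g_n^{-1}q)|\le\varepsilon .
$$
The second term does not involve $\xi$. Hence
$|\ell(\xi_1q)-\ell(\xi_2q)|\le2\varepsilon$ for any $\xi_1,\xi_2\in\Omega$.
Since $q$ and $\varepsilon$ were arbitrary, \eqref{determine} gives
$\xi_1=\xi_2$, and the claim is proved.

Let $\Omega=\{f\}$. Then $f\in\AM$, and \eqref{invariant} says that
$\widehat{fg}=f$, that is, $fgf^{-1}\in\Mob$, for every $g\in G$.

If $f_1\in\AM$ also conjugates $G$ into $\Mob$, then $\ell(f_1g_nq)=\ell(f_1q)$
for all $n$ and $q$. By \eqref{absorb} with $\xi=f_1$ and $\zeta=f$, we get
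$\ell(f_1q)=\ell(fq)$ for all $q$, so $\widehat{f_1}=f$.
\qed

\section{Appendix: The two bounds in condition (3)}

We show that the two bounds in condition (3) must be imposed on the same
extension. Nothing in the preceding sections depends on this appendix.

\begin{proposition}
There is an infinite non-abelian group $G$ of orientation-preserving $C^\infty$
diffeomorphisms of $\Sc$ that is not $C^1$ conjugate into $\Mob$, although
$$
\sup_{g\in G}\,\inf_\mu\Vert\mu\Vert_2=0\qquad\text{and}\qquad
\sup_{g\in G}\,\inf_\mu\Vert\mu\Vert_\infty<1 .
$$
Here $\mu$ runs over the complex dilatations of the quasiconformal extensions of
$g$.
\end{proposition}

\begin{proof}
The first infimum is $0$ for every $C^\infty$ diffeomorphism $g$. Indeed, let
$F=\widetilde g$ and $\varepsilon>0$. Choose finitely many disjoint closed disks
$\Delta_j\subset\D\setminus\{0\}$ outside which $|\mu_F|^2$ has integral less
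than $\varepsilon$. Choose smaller concentric closed disks $\Delta_j'$ so that
the annuli $\Delta_j\setminus\Delta_j'$ have total hyperbolic area less than
$\varepsilon$. Two orientation-preserving embeddings of a closed disk into a
plane domain differ by a compactly supported diffeomorphism
\cite[Chapter 8, \S3]{Hi}. Hence we can change $F$ on a compact subset of the
interior of each $\Delta_j$ to a diffeomorphism that is a similarity on
$\Delta_j'$. The new map is a quasiconformal extension of $g$ with
$\Vert\mu\Vert_2^2<2\varepsilon$.

Now identify $\Sc$ with $\R\cup\{\infty\}$, and put $\gamma(x)=x/2$ and
$\iota(x)=-1/x$. The map $P(x)=x\exp(\frac1{10}\sin(2\pi\log_2x))$ is a
diffeomorphism of $(0,\infty)$ commuting with $\gamma$. Let $h$ be a $C^\infty$
diffeomorphism of $(0,\infty)$ equal to $P$ near $0$ and to the identity near
$\infty$. Extend it to a bi-Lipschitz homeomorphism of $\Sc$ commuting with
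$\iota$. The infinite dihedral group $G=h^{-1}\langle\gamma,\iota\rangle h$
satisfies the second bound, since $h\in\QS$. It is generated by $\iota$ and
$g=h^{-1}\gamma h$. The map $g$ equals $\gamma$ near $0$, and also near $\infty$
because $\iota g\iota=g^{-1}$. Thus $G$ consists of $C^\infty$ diffeomorphisms.

Suppose that $fgf^{-1}\in\Mob$ for an orientation-preserving $C^1$
diffeomorphism $f$. We may assume that $f$ fixes $0$ and $\infty$. Comparing
derivatives at $0$ gives $fgf^{-1}=\gamma$. Then $f$ commutes with $\gamma$ near
$0$ and near $\infty$. Being differentiable at these points, it is linear near
each of them. The map $fh^{-1}$ commutes with $\gamma$ and is linear for large
$x>0$, so it is linear on $(0,\infty)$. Hence $h$ is linear for small $x>0$,
which contradicts the choice of $P$.
\end{proof}

\end{document}
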